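\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\def\mfa{\mathfrak{a}}\def\mfb{\mathfrak{b}}\def\mfh{\mathfrak{h}}
\def\mfi{\mathfrak{i}}\def\mfk{\mathfrak{k}}\def\mfm{\mathfrak{m}}
\def\mfn{\mathfrak{n}}\def\mfp{\mathfrak{p}}\def\mfq{\mathfrak{q}}
\def\mfs{\mathfrak{s}}\def\mft{\mathfrak{t}}\def\mfu{\mathfrak{u}}
\def\mfv{\mathfrak{v}}\def\mfy{\mathfrak{y}}\def\mfz{\mathfrak{z}}
\def\la{\langle}\def\ra{\rangle}\def\R{\mathbf{R}}
\def\cC{\mathcal{C}}\def\cO{\mathcal{O}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
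\newtheorem{notarem}{Notation and Remarks}[section]

\begin{document}

\title[D'Atri structures on solvable groups]{D'Atri Riemannian Structures on Split Solvable Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A D'Atri space is a Riemannian manifold whose local geodesic symmetries preserve volume. We determine the structure of all left-invariant D'Atri metrics on split solvable Lie groups, with no assumption on curvature or conjugate points. After Damek--Ricci factors are split off, such a space fibers over a symmetric space of noncompact type, with totally geodesic nilmanifold fibers of step size at most two. The fibration can be twisted only by K\"ahler forms.

\vspace{2mm}\noindent 2020 Mathematics Subject Classification: 53C25, 53C30, 53C35.

\vspace{2mm}\noindent Key words and phrases: D'Atri spaces, geodesic orbit manifolds, solvmanifolds, Damek--Ricci spaces, Killing tensors.
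\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is a \emph{D'Atri space} if its local geodesic symmetries preserve the Riemannian measure. Geodesic orbit (G.O.) manifolds have this property, and so do harmonic manifolds; see the survey \cite{KPV}. Gordon and Nikonorov \cite{GN} proved that a G.O. manifold diffeomorphic to $\R^n$ fibers over a symmetric space with totally geodesic nilmanifold fibers. They also showed that the product of an Iwasawa group and a nilpotent group acts on it simply transitively.

Our goal is to show that this structure is already forced by the D'Atri property, even though that property provides no additional isometries. The only exceptions are the harmonic spaces of Damek and Ricci \cite{DR}, and they always split off.

We call a simply-connected Lie group \emph{split solvable} if its Lie algebra is $\mft\ltimes\mfu$, where $\mfu$ is nilpotent and $\mft$ is abelian and acts diagonalizably over $\R$. This is a condition on the group alone. By \cite{GN}, every G.O. manifold diffeomorphic to $\R^n$ is such a group with a left-invariant metric. The following statement combines Theorems~\ref{thm.submers} and~\ref{thm.base}.

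\begin{theorem}\label{thm.main}
Let $g$ be a left-invariant D'Atri metric on a split solvable Lie group $S$. Then $(S,g)$ is a Riemannian product $D\times M$, where $D$ is a product of nonsymmetric Damek--Ricci spaces and:
\begin{enumerate}
\item There is a Riemannian submersion of $M$ onto a symmetric space $P$ of noncompact type. Its fibers are totally geodesic copies of a D'Atri nilmanifold $N$ of step size at most two.
\item The curvature of the horizontal distribution is $\sum_j\omega_j\otimes Z_j$. Here the $\omega_j$ are the K\"ahler forms of the Hermitian irreducible factors of $P$, and the $Z_j$ are central in the Lie algebra of $N$.
\item $S$ is the direct product of $D$, an Iwasawa group of $P$, and $N$.
\end{enumerate}
Any of $D$, $P$, $N$ may be a point.
\end{theorem}

We also obtain the following:
\begin{itemize}
\item The fibration by totally geodesic nilmanifolds of step size at most two exists for every completely solvable group (Theorem~\ref{thm.submers}).
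\item A homogeneous Einstein D'Atri space of negative scalar curvature is a product of symmetric spaces and Damek--Ricci spaces (Corollary~\ref{cor.einstein}).
\end{itemize}
We do not classify the two-step D'Atri nilmanifolds, and we do not treat solvable groups with non-real weights.

We now place these results in context. The study of D'Atri spaces began with D'Atri and Nickerson \cite{DN}. Kaplan \cite{Kap} showed that all groups of Heisenberg type are examples; most of them are not G.O. manifolds (see \cite{BTV}). The homogeneous examples of dimension four were classified in \cite{AK}. In arbitrary dimension, Heber \cite{He95,He06} proved that a simply-connected homogeneous D'Atri space of nonpositive sectional curvature is a product of symmetric and Damek--Ricci spaces. Druetta \cite{Dru} studied D'Atri metrics of Iwasawa type. She showed that they have no conjugate points, and that they are harmonic in algebraic rank one. See \cite{AD,KPP} for further results in this direction.

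These structure theorems of Heber and Druetta concern spaces without conjugate points. They therefore exclude all non-flat nilmanifolds and all twisted fibrations in Theorem~\ref{thm.main}. For G.O. nilmanifolds, the bound on the step size is due to Gordon \cite{Gor}.

Two earlier ideas enter our proof. Nikolayevsky \cite{Nik} observed that the volume density of a harmonic manifold is an exponential polynomial, and the same is true along each geodesic of a D'Atri space. We show that the sum of the squares of the exponents is a quadratic Killing tensor, and that its positive eigenspaces span the horizontal distribution. To identify the base we follow Heber \cite{He95} in combining first integrals with the Berger--Simons theorem. In place of nonpositive curvature we use a new family of first integrals (Proposition~\ref{prop.gamma}).

Section~\ref{back} contains background material and constructs the Killing tensor. Section~\ref{main} contains the proofs of the main results.

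\section{Background on D'Atri solvmanifolds}\label{back}

Throughout, $S$ is a simply-connected completely solvable Lie group of dimension $n$ with a left-invariant metric. Thus its Lie algebra $\mfs$ has an inner product, and every chain of ideals can be refined to a full flag of ideals. We identify $\mfs^*$ with $\mfs$, and $TS$ with $S\times\mfs$ by left translations.

\begin{notarem}
(1) The velocity $v(t)$ of the geodesic $\gamma_v$ through the identity satisfies
\begin{equation}\label{euler}
\dot v=\ad_v^Tv,\qquad\text{equivalently}\qquad \la v(t),X\ra=\la v,\Ad(\gamma_v(t))X\ra .
\end{equation}
This is the Hamiltonian flow of $\frac12|v|^2$ on the coadjoint orbits. The words \emph{first integral}, \emph{equilibrium} and \emph{invariant} refer to this flow. If $\mfi$ is an ideal, then $\mfi^\perp\cong\mfs/\mfi$ is invariant.

(2) The Jacobi fields $\eta$ along $\gamma_v$ are obtained by solving
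\begin{equation}\label{jacobi}
\dot w=\ad_v^Tw+\ad_w^Tv,\qquad \dot\eta=w-[v,\eta].
\end{equation}
Let $A_v(t)$ be the map $w(0)\mapsto\eta(t)$ for $\eta(0)=0$, and put
$$f_v(t)=\det A_v(t)=t^n\bigl(1-\tfrac16\Ric(v,v)t^2+\cdots\bigr).$$
The coefficient of $t^{n+k}$ is a homogeneous polynomial of degree $k$ in $v$. The metric is D'Atri if and only if $v\mapsto f_v(t)$ is a first integral for every $t$; see \cite{KPV} or \cite[Theorem 7]{CH}. \emph{We assume this from now on.}

(3) Let $\mfs=\mfs^1\supset\mfs^2\supset\cdots$ be the lower central series. Put
$$\mfs_+=\textstyle\bigcap_k\mfs^k,\qquad \mfa=(\mfs^2)^\perp,\qquad \mfz_k=\mfs^k\ominus\mfs^{k+1}.$$
Every point of $\mfa$ is an equilibrium. The \emph{weights} $\beta$ are the diagonal entries of $\ad$ relative to a full flag of ideals, and they lie in $\mfa$. Let $\mfa_+$ be their span and let $\mfa_0=\mfa\ominus\mfa_+$. Put $h(v)=\sum_\beta|\beta(v)|$, counting multiplicities.
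\end{notarem}

\begin{lemma}\label{lem.poly}
Let $E\subset\mfs$ be an invariant subspace. There is a homogeneous polynomial $P_E(v;x)$ on $E\times\R$, monic in $x$, such that $P_E(v;\partial_t)f_v=0$ for all $v\in E$. For generic $v$, it is the minimal polynomial of $\partial_t$ on $f_v$. Its coefficients are first integrals.
\end{lemma}

\begin{proof}
In a parallel frame, let $C$ be the Jacobi tensor with $C(0)=I$ and $C'(0)=0$. The D'Atri property gives
$$f_v(t-s)=\det\bigl(A_v(t)C(s)^T-C(t)A_v(s)^T\bigr).$$
By the Cauchy--Binet formula, the translates of $f_v$ span a space of dimension at most $\binom{2n}{n}$. Hence the polynomials $a_k(v)=f_v^{(k)}(0)$ have a Hankel matrix of finite rank $d$ over the field $\R(E)$. Let $P_E$ be the characteristic polynomial of their minimal linear recurrence. It is homogeneous, and its coefficients are rational expressions in the first integrals $a_k$. It remains minimal wherever the leading $d\times d$ Hankel determinant is nonzero.

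The vectors $(a_k,\dots,a_{k+d-1})$ generate a finitely generated $\R[E]$-module of rank $d$, and the companion matrix of $P_E$ preserves this module. So the coefficients of $P_E$ are integral over $\R[E]$, and hence are polynomials.
\end{proof}

\begin{lemma}\label{lem.local}
Let $v_0\in\mfs$. Let $\mathcal F$ be a complex vector space of smooth functions of $t$ that is closed under $\partial_t$ and contains the $v$-derivatives of $f_v$ of all orders at $v_0$. Then $e^{\omega t}\in\mathcal F$ for each root $\omega$ of $P_\mfs(v_0;\cdot)$.
\end{lemma}

\begin{proof}
Near $v_0$, factor $P_\mfs=P_1P_2$ analytically in $v$, with $P_1(v_0;x)=(x-\omega)^m$ and $P_2(v_0;\omega)\ne0$. By generic minimality, $u_v=P_2(v;\partial_t)f_v$ is not identically zero. Moreover $P_1(v;\partial_t)u_v=0$. A nonzero Taylor coefficient of $u_v$ at $v_0$ of lowest order lies in $\mathcal F$ and is annihilated by $(\partial_t-\omega)^m$. Applying a suitable power of $\partial_t-\omega$ gives a nonzero multiple of $e^{\omega t}$.
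\end{proof}

\begin{definition}
Let $K(v)$ be the sum of the squares of the roots of $P_\mfs(v;\cdot)$. By Lemma~\ref{lem.poly}, it is a quadratic form and a first integral. We also write $K$ for the associated bilinear form and symmetric operator.

We call $v$ \emph{tame} if all solutions of \eqref{jacobi} along $\gamma_v$ grow at most polynomially as $t\to\pm\infty$.
\end{definition}

\begin{lemma}\label{lem.sign}\hfill
\begin{enumerate}
\item If $v$ is tame, then the roots of $P_\mfs(v;\cdot)$ lie in $i\R$, so $K(v)\le0$.
\item Let $\mfi$ be an ideal and $v\in\mfi^\perp$. Suppose that $\int_0^t\beta(v(s))\,ds$ is bounded for every weight $\beta$, and that the linearized flow within $\mfi^\perp$ grows polynomially along $v(t)$. Then $v$ is tame.
\item $K|_\mfa$ is positive semidefinite with kernel $\mfa_0$. If $c\in\mfa\cap E$, then $h(c)$ is a root of $P_E(c;\cdot)$.
\item $K$ is negative definite on $\mfz_2$.
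\end{enumerate}
\end{lemma}

\begin{proof}
The higher derivatives of solutions of \eqref{euler} and \eqref{jacobi} with respect to $v$ solve inhomogeneous versions of \eqref{jacobi}. Their forcing terms are products of derivatives of lower order.

1) The system \eqref{jacobi} is symplectic, so the inverse of its fundamental matrix also grows polynomially. By variation of constants, Lemma~\ref{lem.local} applies to the space of functions all of whose derivatives grow polynomially.

2) The homogeneous equations for $w$ modulo $\mfi^\perp$ and for $\eta$ are triangular. They have bounded coefficients and diagonal entries $\pm\beta(v(t))$. The determinant of the linearized flow within $\mfi^\perp$ is bounded away from zero. So these three blocks and their inverses grow polynomially, and variation of constants gives the claim.

3) At $c\in\mfa$, the system \eqref{jacobi} has constant coefficients and eigenvalues $\pm\beta(c)$. Apply Lemma~\ref{lem.local} to exponential polynomials with real exponents, or to polynomials if $c\in\mfa_0$. It shows that the roots at $c$ are real, and that they vanish if $c\in\mfa_0$. Solving \eqref{jacobi} gives
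$$f_c(t)=\det\int_{-t/2}^{t/2}e^{s\ad_c}e^{s\ad_c^T}\,ds .$$
A change of inner product changes this determinant by a bounded factor. Making the generalized eigenspaces of $\ad_c$ orthogonal, we see that the largest exponent of $f_c$ is $h(c)$. This proves (3).

4) Let $0\ne z\in\mfz_2$. It is an equilibrium in $(\mfs^3)^\perp$ with skew-symmetric linearization, so it is tame. If $K(z)=0$, then all roots vanish and $f_z$ is a polynomial. The Morse index of $\gamma_z|_{[0,T]}$ is then bounded in $T$.

On the other hand, $\gamma_z$ is the horizontal lift of a geodesic in the derived subgroup of the two-step nilpotent group with Lie algebra $\mfs/\mfs^3$. By \eqref{jacobi}, that geodesic has a periodic sequence of conjugate points. Horizontal lifting lowers the index by at most the dimension of the fiber (see \cite{ON}): lifted variations have the same energy, and fixing their second endpoint imposes at most that many linear conditions. This is a contradiction.
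\end{proof}

For $\kappa\in\R$, the operator $L=K-\kappa I$ satisfies
\begin{equation}\label{cubic}
\la v,[v,Lv]\ra=0\qquad(v\in\mfs),
\end{equation}
because $\la Lv,v\ra$ is a first integral. Differentiating \eqref{cubic} gives
\begin{equation}\label{grad}
L\dot v=\ad_{Lv}^Tv-[v,Lv].
\end{equation}
In particular, each eigenspace of $K$ is invariant. Expanding \eqref{cubic} to second order at $c\in\mfa$ gives
\begin{equation}\label{star}
[c,Lc]=0,\qquad \ad_cL+L\ad_c^T=\ad_{Lc}+\ad_{Lc}^T .
\end{equation}
The same identities hold in a quotient $\mfs/\mfi$ for the restriction of the form $K$ to $\mfi^\perp$.

\section{The main results}\label{main}

\subsection{Structural results}

\begin{notarem}
Let $\Phi$ be the set of weights on $\mfs_+/[\mfs_+,\mfs_+]$. This is a module over the nilpotent algebra $\mfs/\mfs_+$, so it is the sum of its generalized weight spaces. Since $[\mfs,\mfs_+]=\mfs_+$, we have $0\notin\Phi$. Every weight on $\mfs_+$ is a sum of elements of $\Phi$, so $\Phi$ spans $\mfa_+$.

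For $\alpha\in\Phi$, the algebra $\mfs$ has a quotient in which $\mfs_+$ becomes a line of weight $\alpha$, complementary to a Cartan subalgebra. The coordinate along this line is a linear form $\ell_\alpha$, nonzero on $\mfs_+$, such that
\begin{equation}\label{ell}
\ad_X^T\ell_\alpha=\alpha(X)\ell_\alpha-\ell_\alpha(X)\alpha\qquad(X\in\mfs).
\end{equation}
Let $\Pi_\alpha$ be the plane spanned by $\alpha$ and $\ell_\alpha$. Then $\Pi_\alpha^\perp$ is an ideal, and so is $\mfi_0=\mfs_+\cap\bigcap_\alpha\Pi_\alpha^\perp$. The nonconstant trajectories in $\Pi_\alpha$ are semicircles joining opposite multiples of $\alpha$. Hence $K(v)=\kappa_\alpha|v|^2$ on $\Pi_\alpha$, and $\kappa_\alpha>0$ by Lemma~\ref{lem.sign}(3). Put $\Phi_\kappa=\{\alpha:\kappa_\alpha=\kappa\}$, and let $\mfa_\kappa$ be its span.
\end{notarem}

\begin{lemma}\label{lem.plane}
For $\alpha\in\Phi_\kappa$, we have $(K-\kappa)\Pi_\alpha\subset\mfs_+$ and $(K-\kappa)\alpha\in\mfi_0$. Consequently $K(\mfa_+,\mfz_k)=0$ for $k\ge2$, and $\Pi_\alpha\perp\mfa_{\kappa'}$ for $\kappa'\ne\kappa$.
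\end{lemma}

\begin{proof}
Let $L=K-\kappa$, and let $v(t)$ be a semicircle joining $\alpha$ and $-\alpha$. Since $Lv$ lies in the ideal $\Pi_\alpha^\perp$, equation \eqref{grad} shows that $W=Lv$ satisfies $\dot W=-[v,W]$. The limits of $W$ at $\pm\infty$ are opposite.

If $L\Pi_\alpha\subset\mfs^k$, then $W$ is constant modulo $\mfs^{k+1}$, and hence zero modulo $\mfs^{k+1}$. By induction, $L\Pi_\alpha\subset\mfs_+$. Now $x=\ell_{\alpha'}(W)$ satisfies $\dot x=-\alpha'(v)x$, so it cannot change sign. Its limits therefore vanish, which gives $L\alpha\in\mfi_0$.

Finally, for $u\in\Pi_\alpha$ and $c\in\mfa_{\kappa'}$ we obtain $\kappa\la u,c\ra=K(u,c)=\kappa'\la u,c\ra$.
\end{proof}

\begin{lemma}\label{lem.half}
For each $\kappa$ there is $c_\kappa\in\mfa_\kappa$ with $\alpha(c_\kappa)>0$ for all $\alpha\in\Phi_\kappa$. Thus every weight is nonnegative on every $c_\kappa$, and every weight on $\mfs_+$ is positive on some $c_\kappa$.
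\end{lemma}

\begin{proof}
Suppose not. Choose a minimal set of $\alpha_i\in\Phi_\kappa$ with $\sum m_i\alpha_i=0$ and all $m_i>0$. Write the points of $E=\mfa_\kappa+\sum\Pi_{\alpha_i}$ as $c+\sum x_i\ell_{\alpha_i}$. By \eqref{ell}, $E^\perp$ is an ideal and $\dot x_i=\alpha_i(v)x_i$. By Lemma~\ref{lem.plane}, on $E$ we have
$$K(v)-\kappa|v|^2=\sum_{i<j}k_{ij}x_ix_j$$
for some constants $k_{ij}$. This is a first integral, so $k_{ij}(\alpha_i+\alpha_j)=0$. By minimality, either all $k_{ij}$ vanish or there are just two $\alpha_i$. In both cases, $K(v)\ge\kappa|v|^2$ whenever $(x_i)$ lies in a suitable open orthant.

The set where $(x_i)$ lies in this orthant and $\prod|x_i|^{m_i}=1$ is a closed union of coadjoint orbits. Let $v$ be a point of least norm in it. Then $v\perp\mfa_\kappa$, so $v\perp\mfa_+$ by Lemma~\ref{lem.plane}. Since $v$ minimizes the Hamiltonian on its orbit, it is an equilibrium, and its linearization has imaginary spectrum on the tangent space of the orbit. Modulo that tangent space, the linearization is the nilpotent map $\ad_v^T$. So $v$ is tame, although $K(v)>0$. This contradicts Lemma~\ref{lem.sign}(1).
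\end{proof}

\begin{lemma}\label{lem.two}
We have $\mfs^3=\mfs_+$ and $[\mfa_+,\mfs]\subset\mfs_+$. Moreover $K\le0$ on $\mfa_0\oplus\mfz_2$.
\end{lemma}

\begin{proof}
Define skew-symmetric maps $J_z$ of $\mfa$ by $\la J_zc,c'\ra=\la z,[c,c']\ra$. The flow on $\mfa\oplus\mfz_2$ is $c+z\mapsto e^{tJ_z}c+z$. If $c\in J_z\mfa$, then $c+z$ is tame. Rescaling $c$ gives $K(c)\le0$. Hence $J_z\mfa\subset\mfa_0$ and $J_z\mfa_+=0$. Therefore $[\mfa_+,\mfs]\subset\mfs^3$, and the Jacobi identity gives $[\mfa_+,\mfs^2]\subset\mfs^4$.

It also follows that every point of $\mfa_0\oplus\mfz_2$ is tame, so $K\le0$ there. As $K$ vanishes on $\mfa_0$, we get $K(\mfa_0,\mfz_2)=0$. With Lemma~\ref{lem.plane}, this gives $K(\mfa,\mfz_2)=0$.

It remains to prove that $\mfz_3=0$. For $y\in\mfz_3$, define $D_y:\mfa\to\mfz_2$ by $\la D_yc,z\ra=\la y,[c,z]\ra$. Then $D_y\mfa_+=0$. The flow on $\mfa\oplus\mfz_2\oplus\mfz_3$ is
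$$\dot c=J_zc+J_yc-D_y^Tz,\qquad \dot z=D_yc,\qquad\dot y=0.$$
The terms of types $(c,c,y)$ and $(c,z,y)$ in the equation $K(v,\dot v)=0$ give
\begin{equation}\label{three}
K(c,J_yc)=0,\qquad K(z,D_yc)+K(y,J_zc)=0.
\end{equation}
By the first identity, $J_y$ preserves $\mfa_0$ and $\mfa_+$. So, for fixed $y$, the flow preserves the spheres centered at $y$ in $y+\mfa_0+\mfz_2$.

Suppose that $K(y,\mfa_0)\neq0$. On this affine space, $K$ is then concave and has no critical point. Its maximum over the ball of radius $R$ is therefore attained at a unique point $v$, which lies on the sphere and has a positive Lagrange multiplier $\lambda$. By uniqueness, $v$ is an equilibrium. The first integral $K-\lambda|\cdot|^2$ has a nondegenerate maximum at $v$ on the affine space. So the linearized flow is bounded on $\mfa_0\oplus\mfz_2$. On the remaining quotients $\mfa_+$ and $\mfz_3$, the linearization acts by $J_y$ and $0$. Thus $v$ is tame. But $K(v)\to\infty$ as $R\to\infty$, a contradiction.

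Hence $K(y,\mfa_0)=0$. Now \eqref{three} and Lemma~\ref{lem.sign}(4) give $D_y=0$. Since $\mfs^3=[\mfa,\mfz_2]+\mfs^4$, we conclude that $y=0$.
\end{proof}

\begin{lemma}\label{lem.eigen}
$Kc=\kappa c$ for all $c\in\mfa_\kappa$.
\end{lemma}

\begin{proof}
The vectors $(K-\kappa)c$, for all $\kappa$ and all $c\in\mfa_\kappa$, generate an ideal contained in $\mfi_0$. Suppose that this ideal is nonzero. Passing to a quotient, we may assume that it is a line $\R Y$, of weight $\beta$, orthogonal to $\mfa$ and to all $\Pi_\alpha$. Choose $\kappa$ such that $L=K-\kappa$ is nonzero on $\mfa_\kappa$. The first identity in \eqref{star} gives $\beta\perp\mfa_\kappa$. By Lemma~\ref{lem.plane}, $\beta\perp\Pi_\alpha$ for every $\alpha\in\Phi_\kappa$.

Fix such an $\alpha$ and put $c=c_\kappa$. Add a multiple of $\alpha$ to $\ell=\ell_\alpha$ so that $\ell(c)=0$. Then $\ad_c^T\ell=\alpha(c)\ell$ and $\ad_Y\ell=\ad_Y^T\ell=0$. The second identity in \eqref{star} gives $(\ad_c+\alpha(c))L\ell=0$, so $L\ell=0$ by Lemma~\ref{lem.half}. The kernel of $L$ is invariant. It therefore contains the semicircle through $\ell$, and hence $\alpha$. Thus $L\mfa_\kappa=0$, a contradiction.
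\end{proof}

\begin{theorem}\label{thm.submers}
Let $S$ be a completely solvable Lie group with a left-invariant D'Atri metric. Then there is an orthogonal decomposition $\mfs=\mfh\oplus\mfn$, with $\mfa_+\subset\mfh$, such that:
\begin{enumerate}
\item $\mfn$ is a nilpotent ideal of step size at most two, $[\mfh,\mfn]=0$, and $[\mfh,\mfh]\subset\mfh\oplus\mfz$, where $\mfz$ is the center of $\mfn$.
\item $\mfs$ is the direct sum of the ideals $\mfa_+\oplus\mfs_+$ and $\mfn$.
\item The Riemannian submersion $S\to B=S/N$ has totally geodesic fibers, and $N$ is a D'Atri space.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F_\kappa$ be the sum of the generalized eigenspaces of $\ad_{c_\kappa}^T$ with positive eigenvalue. By Lemma~\ref{lem.eigen} and \eqref{star},
$$\ad_{c_\kappa}(K-\kappa)=-(K-\kappa)\ad^T_{c_\kappa}.$$
Since $\ad_{c_\kappa}$ has no negative eigenvalue, $K=\kappa$ on $E_\kappa=\mfa_\kappa\oplus F_\kappa$. Put $\mfh=\bigoplus E_\kappa$ and $\mfn=\mfh^\perp$.

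By Lemma~\ref{lem.half}, $\dim\mfh\ge\dim\mfa_++\dim\mfs_+$. By Lemma~\ref{lem.two}, $K\le0$ on a subspace of codimension $\dim\mfa_++\dim\mfs_+$. So equality holds, the $E_\kappa$ are exactly the positive eigenspaces of $K$, and $K\le0$ on $\mfn$.

The space $E_\kappa^\perp$ is the intersection of the generalized kernel of $\ad_{c_\kappa}$ with the ideal $\mfa_\kappa^\perp$. Hence it is a subalgebra. Invariance of $E_\kappa$ says that each $X\in E_\kappa^\perp$ acts skew-symmetrically on $\mfs/E_\kappa^\perp$. The eigenvalues of this action are real, so the action is zero. Therefore $E_\kappa^\perp$ is an ideal, and so is $\mfn$.

For $X\in E_\kappa$ and $Z\in\mfn$, equation \eqref{cubic} at $X+Z$ now gives $\la Z,[X,(K-\kappa)Z]\ra=0$. Since $K-\kappa$ is definite on $\mfn$, the map $\ad_X|_\mfn$ is skew-symmetric for some inner product, and so it vanishes. Thus $[\mfh,\mfn]=0$. The Jacobi identity gives $[\mfh,\mfh]\subset\mfh\oplus\mfz$.

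As $\mfn\perp\mfa_+$, all weights of $\mfs$ on $\mfn$ are zero. Hence $\mfn\cap\mfs_+=0$ by Lemma~\ref{lem.half}. Statements (1) and (2) now follow from Lemma~\ref{lem.two} and the dimension count.

The fibers are totally geodesic because $[\mfh,\mfn]=0$. For $v\in\mfn$, the system \eqref{jacobi} splits along $\mfh\oplus\mfn$. Its $\mfh$-part depends only on the $\mfz$-component of $v(t)$, which is constant. So the corresponding factor of $f_v$ is a first integral, and therefore so is the factor belonging to $N$.
\end{proof}

\subsection{D'Atri metrics on split solvable groups}

We now assume that $\mfs=\mft\ltimes\mfu$ is split. Let $\Omega$ be the $\mfz$-valued curvature form on $B$, given by $\Omega(X,Y)=[X,Y]_\mfz$ for $X,Y\in\mfh$.

\begin{theorem}\label{thm.base}
$B$ is a Riemannian product of symmetric spaces of noncompact type and Damek--Ricci spaces. The form $\Omega$ is a combination, with constant coefficients in $\mfz$, of the K\"ahler forms of the irreducible Hermitian symmetric factors.
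\end{theorem}

\begin{notarem}\label{nota.red}
(1) The subalgebra $\mfh\oplus\mfz$ has the same $B$ and $\Omega$. Along its geodesics, \eqref{jacobi} splits off a system on $\mfn\ominus\mfz$ with constant coefficients. So this subalgebra is again D'Atri.

Let $\mfu_0$ be the centralizer of $\mft$ in $\mfu$. The Cartan subalgebra $\mft\oplus\mfu_0$ contains $\mfn$ and is complementary to $\mfs_+$. Since $\mfu_0\subset\mfa_+^\perp=\mfn\oplus\mfs_+$, we get $\mfu_0\subset\mfn$. Thus this Cartan subalgebra acts diagonalizably on $\mfs_+$.

We therefore replace $\mfs$ by $\mfh\oplus\mfz$. Then
$$\mfs^2=\mfs_+,\qquad\mfs=\mfs_0\oplus\mfs_+,$$
where $\mfs_0$ is abelian and acts diagonalizably. Write $\hat X$ for the $\mfs_0$-component of $X$. We have $\mfa\cap\mfh=\mfa_+$, and orthogonal projection to $\mfa$ maps $\mfz$ isomorphically onto $\mfa_0$.

(2) Let $\cC=\{c\in\mfa:\alpha(c)<0\text{ for all }\alpha\in\Phi\}$. It is a normally attracting manifold of equilibria, so its basin of attraction $\cO$ is open. The limit $p(v)=\lim_{t\to\infty}v(t)$ is approached exponentially fast, locally uniformly, also for nearby complex initial values. Thus $p:\cO\to\cC$ is analytic. Every continuous first integral satisfies $I=I\circ p$ on $\cO$.

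Choose an orthonormal basis $e_j$ of $\mfa$ such that $e_1,\dots,e_r$ span $\mfa_+$. Put
$$p_j=\la p,e_j\ra,\qquad y_j=\operatorname{grad}p_j,\qquad G=(\la y_i,y_j\ra).$$
The $p_j$ Poisson commute, because their brackets are first integrals that vanish on $\mfa$. So the $y_j(v(t))$ are Jacobi fields with vanishing Wronskians. For $j>r$, $y_j$ is the constant vector of $\mfz$ that projects to $e_j$.
\end{notarem}

\begin{prop}\label{prop.gamma}
On $\cO$, the characteristic polynomial of the matrix
$$\Gamma_v(t)=\bigl(\la y_i(v),A_v(t)^{-1}y_j(v(t))\ra\bigr)$$
is a first integral. In particular, so is the characteristic polynomial of $G(v)=\lim_{t\to0}t\,\Gamma_v(t)$.
\end{prop}

\begin{proof}
We first linearize the geodesic flow. The curve $\gamma_v(t)\exp(-t\hat p)$ has left logarithmic derivative $e^{t\ad\hat p}(v(t)-\hat p)$, which decays exponentially. So the curve has a limit $k(v)\in S$, analytic in $v$. Put
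$$\nu(v)=\la v,\Ad(k(v))\,\cdot\,\ra\in\mfs_+^*.$$
At a point of $\cC$, the kernel of $d\nu$ is $\mfa$, and $dp|_\mfa$ is the identity. Thus $(x,v)\mapsto(xk(v),p(v),\nu(v))$ defines analytic coordinates $(k,p,\nu)$ on $TS$ near $S\times\cC$. For $\xi\in\mfs_0$, put
$$\Psi_\xi(k,p,\nu)=(k\exp\xi,\ p,\ \nu\circ e^{\ad\xi}).$$
By \eqref{euler}, the geodesic flow at time $t$ is $\Psi_{t\hat p}$.

We claim that the generator of $\Psi_{t\hat e_j}$ is the Hamiltonian field of $p_j$. Both fields are left-invariant and commute with the geodesic flow. Both preserve $p$ and the momentum $\nu\circ\Ad(k)^{-1}$. Such a field is determined by its left-trivialized $k$-component $\zeta(v)$, which satisfies $\zeta(v(t))=e^{-t\ad\hat p}\zeta(v)$. This is bounded as $t\to\infty$, so $\zeta$ takes values in $\mfs_0$ and is a first integral. On $\cC$, both fields have $\zeta\equiv e_j$ modulo $\mfs_+$. This proves the claim.

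Differentiating $\Psi_{t\hat p}$ now gives
$$A_v(t)=A^0_v(t)+tU_v(t),\qquad U_v(t)w=\sum_j\la y_j(v),w\ra\,y_j(v(t)),$$
where $A^0_v(t)$ comes from differentiating $\Psi_\xi$ with $\xi=t\hat p$ held fixed. The entries of $A_v^0(t)$ and $U_v(t)$ are sums of products of entries of $e^{\pm t\ad\hat p}$ and analytic functions of $\nu\circ e^{t\ad\hat p}$. Recall that $\ad\hat p$ is diagonalizable. For $v$ near $\cC$ and $t\ge0$, these entries are therefore convergent series $\sum b_\lambda e^{\lambda t}$, with \emph{constant} coefficients and exponents tending to $-\infty$. Hence
$$f_v(t)\det(I+\sigma\Gamma_v(t))=\det(A_v(t)+\sigma U_v(t))=\sum_m(t+\sigma)^mF_m(v,t),$$
where the sum is finite and each $F_m(v,\cdot)$ is such a series.

Set $\sigma=0$. By uniqueness of asymptotic expansions in the functions $t^me^{\lambda t}$, the function $f_v$ determines every $F_m(v,\cdot)$. So the $F_m$ are first integrals, and so is the left side for every $\sigma$. This extends to all of $\cO$ by analyticity.
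\end{proof}

\begin{lemma}\label{lem.abelian}
$[\mfa_+,\mfa_+]=0$.
\end{lemma}

\begin{proof}
Call $c\in\mfa_+$ regular if $\ad_c$ is invertible on $\mfs_+$. For regular $c$, the unique vector of $\ker\ad_c$ that projects to $e_j$ is
$$\tilde e_j(c)=e_j-(\ad_c|_{\mfs_+})^{-1}[c,e_j].$$
These vectors are rational in $c$ and homogeneous of degree zero, with poles only on weight hyperplanes. Put $\phi(c)=\sum_j|\tilde e_j(c)|^2$. Linearizing at $c$ shows that every first integral satisfies $[c,\operatorname{grad}I(c)]=0$. Hence $y_j=\tilde e_j$ and $\tr G=\phi$ on $\cC\cap\mfa_+$.

\smallskip\noindent{\bf Step 1: a reflection group.}
Let $s_\alpha$ be the orthogonal reflection of $\mfa$ in $\alpha\in\Phi$, and let $\alpha(c)<0$. By \eqref{ell}, the circle $|v|=|c|$ in $c+\Pi_\alpha$ contains a trajectory from $s_\alpha c$ to $c$. So the restrictions to $\mfa$ of polynomial first integrals are invariant under the group $W$ generated by the $s_\alpha$.

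Let $\mathcal L$ be the set of linear forms on $\mfa_+$ that agree with $h$ on some open set. Their differences include a nonzero multiple of every nonzero weight, so they span $\mfa_+^*$. By Lemma~\ref{lem.sign}(3), each of them is a root of $P_\mfs(c;\cdot)$ identically on $\mfa_+$. Since $W$ permutes the linear roots, $W$ is finite.

It also follows that, at a generic $c\in\cC\cap\mfa_+$, some coefficients of $P_\mfs$ together with the $p_j$, $j>r$, restrict to local coordinates on $\mfa$. Along the trajectory from $s_\alpha c$ to $c$, each $y_j$ is then a constant linear combination of the gradients of these polynomial first integrals. So its backward limit lies in $\ker\ad_{s_\alpha c}$ and projects to $s_\alpha e_j$. Since $\tr G$ is a first integral, $\phi$ is $W$-invariant.

\smallskip\noindent{\bf Step 2: reduction to a wall.}
Suppose that $\mfa_+$ is not abelian. Then $\phi$ has a pole. Otherwise the $\tilde e_j$ would be constant, and $\ker\ad_c$ would be independent of $c$ and contain $\mfa_+$.

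Every $W$-orbit meets $\overline\cC$, as one sees by maximizing the inner product with a point of $\cC$. So $\phi$ has a pole along a facet of $\cC\cap\mfa_+$, say the one in $\alpha^\perp$. The weight spaces in $\mfs_+$ whose weights are not proportional to $\alpha$ form an ideal $\mfi$. At interior points $c$ of the facet, $\ad_c$ is invertible on $\mfi$. Hence $[\mfa_+,\mfa_+]\not\subset\mfi$.

Consider the quotient algebra $E=(\mfi+\mfz)^\perp$, which contains $\mfa_+$. Its center $\mfz_E$ is the image of $\mfs_0\cap\alpha^\perp$. Orthogonal projection gives an isomorphism $\pi:\mfz_E\to\mfa_+\cap\alpha^\perp$. If $\pi$ were an isometry, then $\mfa_+=\mfz_E\oplus\R\alpha$ would be abelian in $E$. So there is a nonzero $Z\in\mfz_E$ with $\pi^T\pi Z=\vartheta Z$ and $0<\vartheta<1$.

\smallskip\noindent{\bf Step 3: an exponent that is too large.}
For $v\in E$, define $b(v)\in\mfa_+\cap\alpha^\perp$ by the condition $v-b(v)\perp\mfz_E$. This is a linear first integral, and $b(Z)=\pi Z/\vartheta$. On $E\cap\cO$ we have
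$$p(v)=b(v)+\rho\,\alpha/|\alpha|,\qquad\rho^2=|v|^2-|b(v)|^2 .$$
Choose $\lambda\in\mathcal L$ with $\lambda(\pi Z)=h(Z)$, and note that $h(Z)>0$. The identity
$$P_E\bigl(v;\ \lambda(b(v))+\rho\,\lambda(\alpha)/|\alpha|\bigr)=0$$
holds on an open real piece of the quadric $\rho^2=|v|^2-|b(v)|^2$. The right side of this last equation is positive at $\alpha$ and negative at $Z$. So the quadric is irreducible, and the identity holds at all its complex points. At $v=Z$, the number $\rho$ is imaginary. Thus $P_E(Z;\cdot)$ has a root with real part $h(Z)/\vartheta$. By generic minimality, for generic $v\in E$ near $Z$, the function $f_v$ has an exponent with real part close to $h(Z)/\vartheta$.

However, $|v-Z|$ is a first integral on $E$. So along these $v(t)$, the coefficients of \eqref{jacobi} stay uniformly close to their constant values at $Z$. At $Z$, the linearized flow within $E$ is skew-symmetric, and the eigenvalues of \eqref{jacobi} with positive real part sum to $h(Z)$. Since $f_v$ is a minor of the fundamental matrix, its exponential growth rate is at most $h(Z)+o(1)$ as $v\to Z$. This is a contradiction.
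\end{proof}

\begin{lemma}\label{lem.parallel}
Let $v\in\mfh\cap\cO$ and $i\le r$. Then $y_i(v)\in\mfh$, and $y_i(v(t))$ is parallel along $\gamma_v$. Consequently:
\begin{enumerate}
\item Each polynomial first integral $I$ on $\mfh$ defines a parallel tensor on $B$, and $\Omega(v,\operatorname{grad}I(v))=0$ for all $v\in\mfh$.
\item $B$ is a D'Atri space.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G(v)=\left(\begin{smallmatrix}G_1&m\\ m^T&G_0\end{smallmatrix}\right)$, where $G_1$ has size $r$. The block $G_0$ is constant. By Lemma~\ref{lem.abelian}, $y_i=e_i$ at the point $p(v)\in\mfa_+$. So $G(v)$ has the same spectrum as $\operatorname{diag}(I,G_0)$. Comparing the traces of these matrices and of their squares gives
$$\tr G_1=r,\qquad |G_1|^2+2|m|^2=r.$$
By the Cauchy--Schwarz inequality, $G_1=I$ and $m=0$. In particular, $y_i(v)\in\mfh$.

Let a prime denote the covariant derivative along $\gamma_v$. The matrix $G$ is constant along $\gamma_v$ and the Wronskians vanish, so $\la y_j,y_k'\ra=0$ for all $j,k$. Differentiating gives $\la y_j,R_vy_k\ra=\la y_j',y_k'\ra$, where $R_v$ is the Jacobi operator. Taylor expansion of Jacobi fields now yields
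$$t\,\Gamma_v(t)=G-\tfrac{t^2}{3}\bigl(\la y_j',y_k'\ra\bigr)+O(t^3).$$
Choose the basis of $\mfa_0$ so that $G_0$ is diagonal. By Proposition~\ref{prop.gamma}, the sum of those eigenvalues of $t\,\Gamma_v(t)$ that tend to $1$ is a first integral. Hence so is $\sum|y_j'|^2$, summed over the $j$ with $G_{jj}=1$. At $c=p(v)$, each such $y_j$ equals $e_j$ and commutes with $c$, so $y_j'=\nabla_ce_j=0$. Therefore $y_i'=0$ at $v$.

1) The Jacobi field $y_i$ is the solution of \eqref{jacobi} with $w=\ad^T_{y_i}v$. Hence $y_i'=\ad_{y_i}^Tv+\nabla_{y_i}v$, where $\nabla$ is applied to left-invariant fields. This gives
$$\la\nabla_Xv,y_i\ra=\la y_i',X\ra=0\qquad(X\in\mfs).$$
On $\mfh\cap\cO$, the gradient of $I$ is a combination of $y_1,\dots,y_r$. So the polynomial $\la\nabla_Xv,\operatorname{grad}I(v)\ra$ vanishes on $\mfh$. For $X\in\mfh$ this says that $I$ is parallel on $B$. For $X\in\mfz$ it is the assertion about $\Omega$.

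2) Let $f^B_v$ be the determinant of the $\mfh$-block of $A_v$. It is the Jacobi determinant of $B$. For $i\le r$ we have $A_v(t)y_i(v)=t\,y_i(v(t))$, so $\Gamma_v$ is block triangular. The formula for complementary minors of an inverse matrix gives
$$f_v(t)\det\Gamma_v(t)=t^{-r}(\det G_0)\,f^B_v(t).$$
So $f^B_v(t)$ is a first integral on $\mfh\cap\cO$, and hence on $\mfh$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.base}]
The de Rham decomposition of $B$ is left-invariant. It splits $\mfb\cong\mfh$ orthogonally into invariant subalgebras whose complements are subalgebras. As in the proof of Theorem~\ref{thm.submers}, these are ideals. A flat completely solvable algebra is abelian \cite{Mil}, and $\mfb\cong\mfa_+\oplus\mfs_+$ has trivial center. So there is no flat factor.

By the Berger--Simons theorem \cite{Sim}, each factor is either symmetric of rank at least two, or has holonomy group transitive on the unit sphere. In the second case the factor is harmonic, since the Taylor coefficients of $f^B$ are parallel by Lemma~\ref{lem.parallel}. Heber \cite{He06} proved that a simply-connected homogeneous harmonic space is flat, symmetric of rank one, or a Damek--Ricci space. As $B$ is contractible, this proves the first assertion. Isometric completely solvable groups have isomorphic metric Lie algebras \cite{Ale,GW}. So each factor of $\mfb$ is the usual Iwasawa or Damek--Ricci algebra.

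Fix $Z\in\mfz$ and put $\omega=\la\Omega,Z\ra$. Since $\mfs^2$ projects isomorphically onto $[\mfb,\mfb]$, we have $\omega=d\varphi$ for a left-invariant form $\varphi$. In particular, $\omega$ is a sum of forms on the factors.

Next we show that $\delta\omega=0$. By O'Neill's formulas \cite[Chapter 9]{Bes}, $\Ric(v,Z)=\pm\frac12\delta\omega(v)$ for $v\in\mfh$. The first integral $\Ric(v,v)$ is a function of $p$ on $\cO$. The products $\la y_j,Z\ra$ are constant on $\mfh\cap\cO$, so its derivative in the direction $Z$ is again a function of $p$ there. Thus $\delta\omega$ is a linear first integral on $\mfh$. By Lemma~\ref{lem.parallel} it is parallel, and it vanishes because $B$ has no flat factor. We may now treat the factors separately.

\smallskip\noindent{\bf Rank one.}
After rescaling, the factor is $\R H\oplus\mfv\oplus\mfy$ with $|H|=1$. Here $\ad_H$ equals $\frac12$ on $\mfv$ and $1$ on $\mfy$, and $\mfv\oplus\mfy$ is of Heisenberg type. Real hyperbolic space is the case $\mfv=0$. Put $Q=\tr\ad_H$. For left-invariant $1$-forms $\psi$ we have $\la\delta\omega,\psi\ra=\la\omega,d\psi\ra+Q\,\omega(H,\psi)$. It follows that
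$$\delta d\varphi=\bigl(\tfrac14-\tfrac Q2\bigr)\varphi\quad(\varphi\in\mfv),\qquad \delta d\varphi=(1-\dim\mfy)\varphi\quad(\varphi\in\mfy).$$
Since $Q\geq1$, the form $\omega$ vanishes unless $\dim\mfy=1$. In that case the factor is a complex hyperbolic space, and $\omega$ is a multiple of its K\"ahler form.

\smallskip\noindent{\bf Higher rank.}
Embed the factor as an Iwasawa subalgebra of a simple Lie algebra $\mfk\oplus\mfp$ with Killing form $(\cdot,\cdot)$. Let $\mfa'\subset\mfp$ be the corresponding Cartan subspace, let $\mfm$ be its centralizer in $\mfk$, and let $\mfq=\mfk\ominus\mfm$. Identify the factor with $\mfp$ by $X\mapsto X_\mfp$. Then $\nabla_X$ acts on left-invariant tensors as $\ad X_\mfk$.

The $\mfk$-invariant polynomials on $\mfp$ are first integrals. By Lemma~\ref{lem.parallel}(1), the skew-symmetric map $\omega$ annihilates them. The connected group of orthogonal maps preserving these polynomials is irreducible and is not transitive on the sphere, and its Lie algebra contains the curvature operators. By Simons' theorem on holonomy systems \cite{Sim}, it preserves the curvature tensor, so its Lie algebra is $\mfk$. Hence
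$$\omega(X,Y)=(T,[X_\mfp,Y_\mfp])\quad\text{for some }T\in\mfk.$$

Exactness gives $\omega(X,Y)=(T',[X,Y]_\mfk)$ for some $T'\in\mfq$. Taking $X\in\mfa'$ shows that $T-T'\in\mfm$. Now $[X,Y]_\mfk=[X_\mfk,Y_\mfk]+[X_\mfp,Y_\mfp]$ lies in $\mfq$. Comparing the two formulas for $\omega$ gives $(T,[\mfq,\mfq])=0$, that is, $[\mfq,T]\subset\mfm$.

Let $X_i$ be an orthonormal basis of the derived algebra of the factor, consisting of root vectors with roots $\beta_i$. Put $m_i=[(X_i)_\mfk,T]\in\mfm$. Choose $H\in\mfa'$ with all $\beta_i(H)>0$. Evaluating $\delta\omega=0$ on $[H,T]\in\mfp$ gives
$$0=\sum_i\bigl(m_i,[(X_i)_\mfp,[H,T]]\bigr)=-\sum_i\beta_i(H)\,(m_i,m_i).$$
The Killing form is definite on $\mfk$, so all $m_i$ vanish. Hence $\omega$ is parallel. It is therefore zero, or else the factor is Hermitian and $\omega$ is a multiple of its K\"ahler form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
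Let $D$ be the product of the nonsymmetric factors of $B$, and let $P$ be the product of the others. By Theorem~\ref{thm.base}, $\Omega$ vanishes whenever one argument is tangent to $D$. So the corresponding subspace of $\mfh$ and its orthogonal complement in the original algebra $\mfs$ are commuting ideals. This gives the Riemannian product $D\times M$. Statements (1)--(3) follow from Theorems~\ref{thm.submers} and~\ref{thm.base}.
\end{proof}

\begin{corollary}\label{cor.einstein}
A homogeneous Einstein manifold of negative scalar curvature is a D'Atri space if and only if it is a Riemannian product of symmetric spaces and Damek--Ricci spaces.
\end{corollary}

\begin{proof}
By B\"ohm and Lafuente \cite{BL}, such a manifold is an Einstein solvmanifold. By Lauret \cite{Lau} and Heber \cite{He98}, it is isometric to a solvable group of Iwasawa type. Such a group is split solvable and has trivial center. So if the metric is D'Atri, Theorem~\ref{thm.main} applies with $N$ trivial. Conversely, products of symmetric and harmonic spaces are D'Atri spaces.
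\end{proof}

\begin{remark}
The twisting in Theorem~\ref{thm.main}(2) does occur. Let $H,X,Z$ be orthonormal, with $Z$ central and $[H,X]=X+aZ$, $a\ne0$. The resulting group is isometric to the universal cover of $\mathrm{SL}(2,\R)$ with a naturally reductive metric; this is the example discussed at the end of \cite{GN}. Here $P$ is the hyperbolic plane, and $\Omega$ is $aZ$ times its area form.

For $v=sH+xX+zZ$, the exponents of $f_v$ are $0$ and $\pm\sqrt{s^2+x^2-a^2z^2}$. So $K$ is a positive multiple of $s^2+x^2-a^2z^2$. The line $\mfa_0=\R(Z-aX)$ is null for $K$, while the fiber direction is $\R Z$. This explains why the fibers in Theorem~\ref{thm.submers} had to be found among the eigenspaces of $K$ and not inside $\mfa$.
\end{remark}

\end{document}
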